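\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{Global stability in oligopoly games with heterogeneous players}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a discrete-time oligopoly with one boundedly rational player and any number of naive or adaptive rivals. Marginal profits are linear and cross effects are symmetric, which allows differentiated products, quadratic costs and price competition. We prove that the Nash equilibrium attracts every trajectory on which the boundedly rational player stays in the market if and only if its speed of adjustment does not exceed the flip bifurcation value. Thus local stability implies global stability. For the duopoly of Agiza and Elsadany, their local condition, with equality allowed, is the exact condition for global convergence. Above the threshold we give a cycle of period two in closed form. An example with six boundedly rational players, in which a stable equilibrium coexists with a cycle of period three, shows that the restriction to one such player cannot simply be dropped.

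\medskip\noindent
{\bf Keywords:} Discrete dynamical systems; Cournot oligopoly; Heterogeneous expectations; Global stability; Lyapunov function
\end{abstract}

\section{Introduction}

In an oligopoly the profit of each firm depends on the decisions of a few competitors, so each firm needs a rule for revising its output. Cournot [1] let every firm reply optimally to the last output of its rival. Theocharis [2] and Fisher [3] showed that the stability of such processes depends on the number of firms and on their speeds of adjustment, and Puu [4] found chaotic behavior under nonlinear demand. Bischi and Naimzada [5] studied boundedly rational firms, whose growth rates are proportional to their marginal profits.

Agiza and Elsadany [6] matched a boundedly rational firm against a naive one. For the demand $P=a-bQ$ and marginal costs $c_1,c_2$, they proved that the Nash equilibrium is locally stable when the speed of adjustment satisfies
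\begin{equation}\label{AE}
\alpha<\frac{12}{5(a-2c_1+c_2)},
\end{equation}
and they observed chaos numerically at higher speeds. The model has been extended to an adaptive rival [7], to nonlinear costs [8], to three firms [9] and to differentiated products [10]. Exact local conditions for related games with isoelastic demand are given in [11, 12].

These stability results come from linearization, so they concern only initial outputs close to the equilibrium. The restriction matters. In a duopoly with asymmetric information, Ueda [13] found numerically an attracting cycle of period three beside a locally stable equilibrium. For linear markets in which all firms are naive, the global dynamics is described by Liu et al.\ [14]. To our knowledge, the exact region of global stability has not been determined for the game of [6] or for its extensions.

The aim of this work is to determine that region, for any number of firms. We show that it coincides with the region of local stability, together with its flip boundary. The proof uses three classical tools: the potential of the game [15], the function $x-1-\ln x$ from Lotka--Volterra theory [16], and the invariance principle [17]. The potential alone is not a Lyapunov function, because the step of the boundedly rational firm grows with its output. The new part of the argument is the construction of two correction terms which restore monotonicity up to the threshold.

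Section 2 describes the adjustment rules. Section 3 sets up the map, finds the local threshold, proves global stability and applies it to particular markets. It ends with the example of several boundedly rational players. Section 4 concludes.

\section{Heterogeneous expectations}

Consider $n\ge2$ firms with outputs $q=(q_1,\dots,q_n)$ and profits $\Pi_i(q)$. A prime denotes the value of a quantity in the next period. Firm 1 is boundedly rational, with speed of adjustment $\alpha>0$:
\begin{equation}\label{grad}
q_1'=q_1+\alpha q_1\frac{\partial\Pi_1}{\partial q_1}.
\end{equation}
Each other firm computes the reply $r_j(q)$ at which its marginal profit vanishes, given the current outputs of its competitors, and moves towards it:
\begin{equation}\label{adap}
q_j'=(1-v_j)q_j+v_jr_j(q),\qquad 0<v_j\le1,\quad j=2,\dots,n.
\end{equation}
Firm $j$ is naive if $v_j=1$ and adaptive if $v_j<1$.

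Rule (\ref{grad}) can produce a nonpositive output, and then firm 1 has left the market. We call a trajectory {\it admissible} if $q_1(t)>0$ for all $t\ge0$. No sign condition is placed on the other outputs, so every trajectory of positive outputs is admissible.

\section{The model}

We assume that marginal profits are linear,
\begin{equation}\label{mp}
\frac{\partial\Pi_i}{\partial q_i}=m_i-\sum_{j=1}^nH_{ij}q_j ,
\end{equation}
with a symmetric matrix $H$. For example, let the prices be $P_i=a_i-\sum_jB_{ij}q_j$ with $B$ symmetric, and let the costs be $c_iq_i+k_iq_i^2$. Then $H=B+\operatorname{diag}(B_{ii}+2k_i)$. Price competition with symmetric linear demand slopes and linear costs also has the form (\ref{mp}), with $q_i$ read as a price.

Put $d_j=v_j/H_{jj}$ for $j\ge2$. Rules (\ref{grad}) and (\ref{adap}) give the map
\begin{equation}\label{map}
T:\left\{
\begin{array}{l}
q_1'=q_1+\alpha q_1(m-Hq)_1,\\[2pt]
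q_j'=q_j+d_j(m-Hq)_j,\qquad j=2,\dots,n.
\end{array}\right.
\end{equation}
The subscript $R$ refers to the rivals $2,\dots,n$, and we write
\[
H=\begin{bmatrix}H_{11}&h^{\top}\\ h&H_R\end{bmatrix},\qquad
D_R=\operatorname{diag}(d_2,\dots,d_n),\qquad K=2D_R^{-1}-H_R .
\]
Throughout we make two assumptions.
\begin{enumerate}
\item[(A1)] $H$ is positive definite and $q^*=H^{-1}m$ has positive components.
\item[(A2)] $K$ is positive definite.
\end{enumerate}
We shall see that the two definiteness conditions are necessary for linear stability at any speed $\alpha$. They also show that $I-D_RH_R$ has spectral radius less than one. The rivals therefore form a stable linear system driven by $q_1$:
\begin{equation}\label{riv}
q_R'-q_R^*=(I-D_RH_R)(q_R-q_R^*)-D_Rh\,(q_1-q_1^*).
\end{equation}
In particular, $q_1(t)\to q_1^*$ implies $q(t)\to q^*$.

\subsection{Equilibrium points and local stability}

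The map (\ref{map}) has two fixed points. They are the Nash equilibrium $E_*=q^*$ and the boundary equilibrium $E_0=(0,\,q_R^*+q_1^*H_R^{-1}h)$. The point $E_0$ is unstable, since its Jacobian matrix has the eigenvalue $1+\sigma$, where
\[
\sigma=\alpha q_1^*\,(H_{11}-h^{\top}H_R^{-1}h)>0 .
\]

Let $d_1=\alpha q_1^*$ and $D=\operatorname{diag}(d_1,\dots,d_n)$. The Jacobian matrix at $E_*$ is $I-DH$, which is similar to the symmetric matrix
\[
M=I-D^{1/2}HD^{1/2}.
\]
Its eigenvalues are less than $1$ exactly when $H$ is positive definite. They are greater than $-1$ exactly when $2D^{-1}-H$ is positive definite. By the Schur complement, the latter means that (A2) holds and $\alpha<\alpha^*$, where
\begin{equation}\label{astar}
\alpha^*=\frac{2}{q_1^*\,(H_{11}+h^{\top}K^{-1}h)} .
\end{equation}
The same computation at and above $\alpha^*$ gives the following lemma.

\medskip\noindent{\bf Lemma 1:} If $\alpha\le\alpha^*$, all eigenvalues of $M$ lie in $[-1,1)$. The Nash equilibrium is locally asymptotically stable for $\alpha<\alpha^*$ and unstable for $\alpha>\alpha^*$.

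\medskip
From now on we use the relative output, its deviation, and the growth rate of firm 1:
\[
x=q_1/q_1^*,\qquad y=x-1,\qquad g=\alpha(m-Hq)_1 .
\]
Thus $x'=x(1+g)$. On an admissible trajectory, $x>0$ and $g>-1$ in every period.

\medskip\noindent{\bf Lemma 2:} For every $\alpha>\alpha^*$ the map (\ref{map}) has an admissible cycle of period two. With $\rho=2\alpha/\alpha^*$, the two values of $x$ are determined by
\begin{equation}\label{cyc}
x_0+x_1=\frac{4+2\sigma}{\rho+\sigma},\qquad x_0x_1=\frac{x_0+x_1}{\rho}.
\end{equation}

\noindent{\bf Proof:} Write the two points as $q^*+\bar q-\tilde q$ and $q^*+\bar q+\tilde q$. The equations of the rivals hold exactly when $\bar q_R=-\bar q_1H_R^{-1}h$ and $\tilde q_R=\tilde q_1K^{-1}h$. With $S=x_0+x_1$, the growth rates then satisfy
\[
g_0+g_1=\sigma(2-S),\qquad g_0-g_1=\rho(x_1-x_0).
\]
Firm 1 requires $g_0=x_1/x_0-1$ and $g_1=x_0/x_1-1$. For $x_0\ne x_1$ this is equivalent to $S=\rho x_0x_1$ and $\rho S-4=\sigma(2-S)$, which is (\ref{cyc}). The solutions are real, positive and distinct exactly when $S>4/\rho$, that is, when $\rho>2$. \hfill$\square$

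\subsection{Global stability of the Nash equilibrium}

\noindent{\bf Theorem 1:} Assume (A1) and (A2). Every admissible trajectory of the map (\ref{map}) converges to $E_*$ if and only if $\alpha\le\alpha^*$. In that case $E_*$ is also Lyapunov stable.

\medskip
Necessity follows from Lemma 2. In the rest of this subsection we assume $\alpha\le\alpha^*$.

\subsubsection{Modes of the map and the potential}

Let $\xi_i=(d_1/d_i)^{1/2}(q_i-q_i^*)/q_1^*$ and $e=(1,0,\dots,0)^{\top}$. Then $y=e\cdot\xi$ and $g=e\cdot(M-I)\xi$, and the map becomes
\[
\xi'=M\xi+Ne,\qquad N=yg .
\]
Let $f_\lambda$ be the orthogonal projection of $e$ on the eigenspace of $M$ with eigenvalue $\lambda$. We keep only those $\lambda$ for which $f_\lambda\ne0$. The weights $p_\lambda=|f_\lambda|^2$ add up to one, and we write $\av{F}=\sum_\lambda p_\lambda F_\lambda$ for the corresponding average. The {\it modes} $z_\lambda=f_\lambda\cdot\xi/p_\lambda$ satisfy the closed system
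\begin{equation}\label{modes}
z_\lambda'=\lambda z_\lambda+N,\qquad y=\av{z},\qquad g=-\av{(1-\lambda)z},\qquad -1\le\lambda<1 .
\end{equation}
Define
\[
\Psi=\tfrac12\av{(1-\lambda)z^2},\qquad \delta_\lambda=z_\lambda'-z_\lambda .
\]
Up to a constant factor, $\Psi$ is the loss of potential carried by these modes. We also need
\begin{equation}\label{R}
R=x(1-x)g^2+\tfrac14\bigl(g'+(2x-1)g\bigr)^2=\tfrac14(g+g')^2+ygg' .
\end{equation}

\medskip\noindent{\bf Lemma 3:} We have $\av{\delta}=xg$, \ $\av{(1+\lambda)\delta}=g'+(2x-1)g$, and
\begin{equation}\label{energy}
\Psi'-\Psi=xyg^2-\tfrac12\av{(1+\lambda)\delta^2}\le-R-\tfrac14\av{(1-\lambda^2)\delta^2}.
\end{equation}

\noindent{\bf Proof:} By (\ref{modes}), $\av{\delta}=y'-y=xg$ and $\av{(\lambda-1)\delta}=g'-g$. This gives the first two formulas. Since $(1-\lambda)z_\lambda=N-\delta_\lambda$,
\[
\Psi'-\Psi=\av{(N-\delta)\delta}+\tfrac12\av{(1-\lambda)\delta^2}=Nxg-\tfrac12\av{(1+\lambda)\delta^2}.
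\]
Now write $\frac12(1+\lambda)=\frac14(1+\lambda)^2+\frac14(1-\lambda^2)$ and use $\av{(1+\lambda)^2\delta^2}\ge\av{(1+\lambda)\delta}^2$. \hfill$\square$

\medskip
By (\ref{R}), $\Psi$ can increase only when $x>1$. To control such periods we compare each mode with
\[
V=x-1-\ln x\ge0 .
\]
On an admissible trajectory, $\ln(1+g)\le g$ gives
\begin{equation}\label{NV}
V'-V=xg-\ln(1+g)\ge N .
\end{equation}
With $(\cdot)_+$ denoting the positive part, define the {\it excess} of each mode and a weighted mean excess by
\[
\zeta_\lambda=\bigl((1+\lambda)z_\lambda-2V\bigr)_+,\qquad
w_\lambda=\max\{1,\tfrac23(1-\lambda)\},\qquad \varepsilon=\av{w\zeta}.
\]
The first correction term is
\[
\Phi=20V\varepsilon+6\varepsilon^2 .
\]
The next two lemmas show that the modes with $\lambda\ge0$ eventually have no excess, and that the last term of (\ref{energy}) compensates for the excess of the others.

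\medskip\noindent{\bf Lemma 4:} On an admissible trajectory, either $x(t)\to1$, or there is a time $t_0$ such that $z_\lambda\le V$ for all $\lambda\ge0$ and all $t\ge t_0$. In the second case $\zeta_\lambda=0$ for these $\lambda$ and $t$.

\medskip\noindent{\bf Proof:} For $\lambda\ge0$, (\ref{modes}) and (\ref{NV}) give
\begin{equation}\label{pos}
z_\lambda'-V'\le\lambda(z_\lambda-V)-(1-\lambda)V .
\end{equation}
So once $z_\lambda-V$ is nonpositive, it stays nonpositive. If it is positive for all $t$, then it tends to zero and is larger than $(1-\lambda)V$. Hence $V\to0$ and $x\to1$. The last claim follows from $0<1+\lambda<2$. \hfill$\square$

\medskip\noindent{\bf Lemma 5:} On an admissible trajectory, if $\zeta_\lambda'=0$ for all $\lambda\ge0$, then
\[
\tfrac14\av{(1-\lambda^2)\delta^2}\ge\Phi'+\tfrac16\varepsilon'^2 .
\]

\noindent{\bf Proof:} It is enough to prove, for every mode, that
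\begin{equation}\label{permode}
\tfrac14(1-\lambda^2)\delta_\lambda^2\ge20V'w_\lambda\zeta_\lambda'+\tfrac{99}{16}(w_\lambda\zeta_\lambda')^2 .
\end{equation}
Indeed, we can then average, and use $\av{(w\zeta')^2}\ge\varepsilon'^2$ and $\frac{99}{16}>6+\frac16$.

Inequality (\ref{permode}) is trivial if $\zeta_\lambda'=0$, which is the case for $\lambda\ge0$ and for $\lambda=-1$. Suppose that $\lambda=-s$ with $0<s<1$ and that $\zeta_\lambda'>0$. Then $z_\lambda'=(2V'+\zeta_\lambda')/(1-s)$ and $z_\lambda=(N-z_\lambda')/s$. Since $N\le V'$ by (\ref{NV}),
\[
\delta_\lambda=\frac{(1+s)z_\lambda'-N}{s}\ge\frac{(1+3s)V'+(1+s)\zeta_\lambda'}{s(1-s)} .
\]
Consequently
\[
\tfrac14(1-\lambda^2)\delta_\lambda^2\ge\phi\,\bigl((1+3s)V'+(1+s)\zeta_\lambda'\bigr)^2,\qquad \phi=\frac{1+s}{4s^2(1-s)} .
\]
We use three elementary bounds.
\begin{itemize}
\item $\phi(1+3s)^2\ge12s\phi\ge17$, because $17s^2-14s+3>0$.
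\item $\phi(1+s)^2\ge\frac{27}{4}$, by the arithmetic--geometric mean inequality for $s,\,s,\,1-s$.
\item $\phi\ge\frac{11}{4}$, because $4\phi$ has its minimum $(11+5\sqrt5)/2$ at $s=(\sqrt5-1)/2$.
\end{itemize}
The last two bounds give $\phi(1+s)^2\ge\frac{99}{16}w_\lambda^2$. Expand the square and drop the term in $V'^2$. Since $2\sqrt{17\cdot99/16}>20$, we obtain (\ref{permode}). \hfill$\square$

\subsubsection{A Lyapunov function}

Call a period {\it critical} if $1<x<2$ and $g<0$. The second correction term is
\[
G=xyg^2\ \text{ in critical periods},\qquad G=0\ \text{ in all other periods}.
\]
The following lemma says that an increase of $\Psi$ in a critical period is covered by the period before it.

\medskip\noindent{\bf Lemma 6:} On an admissible trajectory,
\[
W:=R+\Phi+G-G'\ge0 .
\]
If the next period is critical and $u=(1-x)_+$, then also
\begin{equation}\label{extra}
y'\le u+\varepsilon\qquad\text{and}\qquad W\ge u^3g'^2 .
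\end{equation}

\noindent{\bf Proof:} We begin with three facts. First, $g+2y=\av{(1+\lambda)z}\le2V+\varepsilon$, so
\begin{equation}\label{F1}
g\le\varepsilon-2\ln x .
\end{equation}
Second, if $x>1$ and $g\ge0$, then (\ref{F1}) gives $g\le\varepsilon$ and
\begin{equation}\label{F2}
yg=Vg+g\ln x\le V\varepsilon+\tfrac12g(\varepsilon-g)\le V\varepsilon+\tfrac18\varepsilon^2 .
\end{equation}
Third, by (\ref{modes}),
\begin{equation}\label{F3}
g+g'=-\av{(1-\lambda)\bigl((1+\lambda)z+N\bigr)} .
\end{equation}

\medskip\noindent{\it Case 1: the next period is not critical.} Here $G'=0$. If $x\le1$, or if the present period is critical, the first form of (\ref{R}) gives $R+G\ge0$. If $x>1$ and $g\ge0$, then $g'>-1$ and (\ref{F2}) give $R\ge-yg\ge-\Phi$.

It remains to consider $x\ge2$ and $-1<g<0$. If $g'\le0$ then $R\ge0$, so let $g'>0$. Put $\nu_\lambda=2V-(1+\lambda)z_\lambda$. Then $\nu_\lambda+\zeta_\lambda\ge0$ and $\av{\nu}=-g-2\ln x$. Also $-2V-N\le y-2V=2\ln x-y$. Since $0<1-\lambda\le2$, (\ref{F3}) yields
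\[
g+g'=\av{(1-\lambda)(\nu-2V-N)}\le2(\varepsilon-g-2\ln x)+2(2\ln x-y)_+ .
\]
Hence
\[
g'\le2\varepsilon-3g-2\min\{2\ln x,\,y\}<2\varepsilon+1 .
\]
By (\ref{F1}), $\varepsilon>2\ln2-1>\frac13$, so $g'<5\varepsilon$. For $x\ge2$ we have $V/y\ge1-\ln2>\frac14$. Therefore $R\ge-yg'\ge-20V\varepsilon\ge-\Phi$.

\medskip
In the other two cases the next period is critical. We write $g'=-\gamma$, so that $0<\gamma<1$, \ $0<y'<1$ and $G'=y'(1+y')\gamma^2$.

\medskip\noindent{\it Case 2: the next period is critical and $x>1$.} We claim that $y'\le\varepsilon$. This is clear if $\varepsilon\ge1$. If $\varepsilon<1$, then $x'\le x(1+\varepsilon-2\ln x)$ by (\ref{F1}). The right side decreases in $x\ge1$, so $x'\le1+\varepsilon$, and the claim follows. Thus
\[
G'\le\varepsilon\gamma+\varepsilon^2\le2\varepsilon^2+\varepsilon(\gamma-\varepsilon)_+\le3\varepsilon^2+\tfrac14(\gamma-\varepsilon)_+^2 .
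\]
On the other hand, $g\le\varepsilon$ by (\ref{F1}). Using (\ref{F2}) when $g\ge0$, we get
\[
R=\tfrac14(\gamma-g)^2-yg\gamma\ge\tfrac14(\gamma-\varepsilon)_+^2-V\varepsilon-\tfrac18\varepsilon^2 .
\]
So $R+\Phi\ge G'$. Since $u=0$, this proves (\ref{extra}).

\medskip\noindent{\it Case 3: the next period is critical and $x\le1$.} Now $x=1-u$, and the series $V=\sum_{k\ge2}u^k/k$ shows that
\[
\tfrac12u^2\le V\le\frac{u^2}{2x}.
\]
Since $y'=xg-u>0$, we have $N=-ug\le-u^2/x\le-2V$. Hence $(1+\lambda)z_\lambda+N\le\zeta_\lambda$ for every mode. Because $1-\lambda\le\frac32w_\lambda$, (\ref{F3}) gives
\begin{equation}\label{gam}
\gamma\le g+\tfrac32\varepsilon .
\end{equation}
Inequality (\ref{F1}) reads $g\le2u+2V+\varepsilon$. Therefore
\[
y'=xg-u\le2ux+u^2+x\varepsilon-u=x(u+\varepsilon),
\]
which proves the first part of (\ref{extra}). Since $xu(1+xu)=u-2u^3+u^4\le u-u^3$, it also gives
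\[
y'(1+y')\le u-u^3+\kappa\varepsilon+\varepsilon^2,\qquad \kappa=x(1+2xu)=1+u-4u^2+2u^3 .
\]
By (\ref{R}) and (\ref{gam}), $R\ge ug\gamma\ge u\gamma^2-\frac32u\gamma\varepsilon$. Combining the last two estimates and using $\gamma<1$, we obtain
\[
W\ge u^3\gamma^2+\varepsilon\bigl(20V+5\varepsilon-\kappa\gamma^2-\tfrac32u\gamma\bigr).
\]
From (\ref{gam}) we have $\gamma\le2u+2V+\frac52\varepsilon$, so $4V+5\varepsilon\ge2(\gamma-2u)_+$. Also $16V\ge8u^2$. It is therefore enough to show that
\begin{equation}\label{last}
\kappa\gamma^2+\tfrac32u\gamma-8u^2-2(\gamma-2u)_+\le0\qquad\text{for }0\le\gamma\le1 .
\end{equation}
We have $0<\kappa\le1+u-2u^2\le\frac98$. So for $\gamma\le2u$ the left side of (\ref{last}) is at most $(\frac92+3-8)u^2\le0$. If $2u<\gamma\le1$, then $u<\frac12$ and $\kappa\le1+u-3u^2$. The left side is convex in $\gamma$ on $[2u,1]$ and is nonpositive at $\gamma=2u$. At $\gamma=1$ it is at most $-1+\frac{13}{2}u-11u^2$, which is negative because $(13/2)^2<44$. This proves (\ref{last}) and the lemma. \hfill$\square$

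\subsubsection{Proof of Theorem 1}

Take an admissible trajectory. By (\ref{riv}) it suffices to show that $x(t)\to1$, so we may assume the second alternative of Lemma 4. Put
\[
L=\Psi+\Phi+G\ge\Psi\ge0 .
\]
For $t\ge t_0$, Lemmas 3, 5 and 6 give
\begin{equation}\label{lyap}
L'-L\le-W-\tfrac16\varepsilon'^2\le0 .
\end{equation}
Hence $L$ converges, the modes are bounded, $W\to0$ and $\varepsilon\to0$. Whenever $\varepsilon>0$ we have $V<\max_\lambda|z_\lambda|$, so $\Phi\to0$ as well.

Next we show that $\limsup x(t)\le1$. Suppose that $y(t+1)\ge c>0$ for infinitely many $t$. For large $t$ of this kind, (\ref{F1}) and $g>-1$ imply
\[
x(t+1)<2,\qquad g(t+1)\le-\ln(1+c).
\]
So period $t+1$ is critical. By (\ref{extra}), $u(t)\ge c/2$ for large $t$, and then $W(t)\ge(c/2)^3\ln^2(1+c)$. This contradicts $W\to0$. It follows that $G\to0$, and hence $\Psi$ converges.

Let $\Omega$ be the set of limit points of $z(t)$. It is compact, and the polynomial map (\ref{modes}) takes it onto itself. On $\Omega$ the function $\Psi$ is constant and $0\le x\le1$. Both terms of the identity in (\ref{energy}) are then nonpositive, so on $\Omega$
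\[
x(1-x)g^2=0,\qquad(1+\lambda)\delta_\lambda=0,\qquad g'+(2x-1)g=0,
\]
where the third equation follows from the second by Lemma 3.

We claim that $xg=0$ on $\Omega$. For $x<1$ this is the first equation. If $x=1$, choose a preimage in $\Omega$ with values $\hat x,\hat g$, so that $\hat x+\hat x\hat g=1$. If $\hat x<1$, then $\hat x\hat g=0$, which is impossible. So $\hat x=1$ and $\hat g=0$, and the third equation at the preimage gives $g=0$.

Thus $\av{\delta}=0$, so $\delta_\lambda=0$ also for $\lambda=-1$ if that mode is present. Hence $\Omega$ consists of fixed points. At a fixed point, $z_\lambda=N/(1-\lambda)$ and $g=-N$, so $xN=0$. There are just two possibilities:
\[
z=0,\qquad\text{or}\qquad x=0\ \text{ and }\ g=\av{(1-\lambda)^{-1}}^{-1}>0 .
\]
Since $z(t+1)-z(t)\to0$, the trajectory converges to one of these two points. It cannot converge to the second, because the positive sequence $x(t)$ would then eventually increase while tending to zero. Therefore $x(t)\to1$.

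It remains to prove Lyapunov stability, which is needed only for $\alpha=\alpha^*$. Near $E_*$ we have $x>0$ and $g>-1$ in the present and the next period, so the estimates above apply step by step. Let $t_0\le\infty$ be the first time at which $z_\lambda\le V$ for all $\lambda\ge0$. For each $t\le t_0-2$, (\ref{pos}) gives $(1-\lambda)V(t)\le|z_\lambda(0)|$ for some $\lambda\ge0$. So if $q(0)$ is close to $E_*$, then $x(t)$ is uniformly close to $1$ for these $t$. By (\ref{riv}) and continuity, $q(t)$ is uniformly close to $E_*$ for $t\le t_0$. After that time, $\Psi(t)\le L(t_0)$ by (\ref{lyap}), and $L\to0$ as $z\to0$. Hence $x(t)$ stays close to $1$, and by (\ref{riv}) $q(t)$ stays close to $E_*$. \hfill$\square$

\subsection{Applications}

\subsubsection{Homogeneous products}

Let $P=a-bQ$, where $Q=\sum_iq_i$, and let $C_i=c_iq_i$. Then $H=b(I+\mathbf1\mathbf1^{\top})$, where $\mathbf1$ is a vector of ones, and $K=b\,[\operatorname{diag}(4/v_j-1)-\mathbf1\mathbf1^{\top}]$. Put
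\[
\theta=\sum_{j=2}^n\frac{v_j}{4-v_j}.
\]
Assumption (A2) says that $\theta<1$, and then $h^{\top}K^{-1}h=b\theta/(1-\theta)$. Substituting in (\ref{astar}) gives the following result.

\medskip\noindent{\bf Corollary 1:} Suppose that the Nash outputs are positive and $\theta<1$. Every admissible trajectory converges to the Nash equilibrium if and only if
\[
\alpha\le\frac{2(n+1)(1-\theta)}{(2-\theta)\,(a-nc_1+c_2+\dots+c_n)} .
\]

For one naive rival, $\theta=\frac13$ and the bound is exactly the one in (\ref{AE}). For one adaptive rival with speed $v$, as in [7], and for one naive and one adaptive rival, as in [9], the bounds are respectively
\[
\frac{12(2-v)}{(8-3v)(a-2c_1+c_2)}\qquad\text{and}\qquad\frac{2(8-5v)}{(5-2v)(a-3c_1+c_2+c_3)} .
\]
Assumption (A2) holds automatically in a duopoly. So Theorem 1 also gives the exact global condition for duopolies with quadratic costs or differentiated products.

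\subsubsection{The basin of attraction in the duopoly}

For the game of [6] we can exhibit a large set of admissible initial states. Put
\[
X=2\alpha bq_1,\qquad Y=1+\alpha(a-c_1-bq_2),\qquad\mu=1+\tfrac{\alpha}{2}(a-2c_1+c_2).
\]
The map becomes $X'=X(Y-X)$, $Y'=\mu+X/4$, and $\alpha\le\alpha^*$ means $\mu\le\frac{11}{5}$. The triangle
\[
0<X<Y<\tfrac14+2\sqrt\mu
\]
is mapped into itself. Indeed, $X'>0$, and $Y'-X'=X^2-(Y-\frac14)X+\mu>0$ because the discriminant is negative. Also $Y'<\mu+\frac1{16}+\frac12\sqrt\mu<\frac14+2\sqrt\mu$, since $\sqrt\mu<\frac32$. By Theorem 1 the whole triangle is attracted to $E_*$.

Take the values $a=10$, $b=\frac12$, $c_1=3$, $c_2=5$ used in [6], for which $\alpha^*=\frac4{15}$. If $q_2\ge0$ and $\alpha\le\frac4{15}$, then
\[
Y\le1+7\alpha<\tfrac14+2\sqrt{1+\tfrac92\alpha}\,.
\]
(By concavity it suffices to check the second inequality at $\alpha=0$ and $\alpha=\frac4{15}$.) So every initial state with
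\[
q_1>0,\qquad q_2\ge0,\qquad q_1+\tfrac12q_2<7+1/\alpha
\]
converges to the equilibrium $(6,2)$. From any other state with $q_1>0$ and $q_2\ge0$, firm 1 leaves the market in one step.

\subsection{Several boundedly rational players}

Suppose now that every firm uses rule (\ref{grad}), with its own speed $\alpha_i$. In this case local stability need not imply global stability.

\medskip\noindent{\bf Theorem 2:} There is a game of the form (\ref{mp}) with six boundedly rational players, satisfying (A1), whose Nash equilibrium is locally asymptotically stable and which has a cycle of period three with positive outputs.

\medskip\noindent{\bf Proof:} We prescribe the cycle and then construct $H$. Let three firms have speed $1$ and three have speed $1000$. Within each group, the firms run through the three cyclic shifts of the following sequences:
\[
\begin{array}{ccc}
\text{speed}&\text{outputs}&\text{growth rates}\\[2pt]
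1&\frac{81}{5000}\,(4,\,6,\,9)&(\frac12,\,\frac12,\,-\frac59)\\[4pt]
1000&19\,(1,\,4,\,10)&(3,\,\frac32,\,-\frac9{10})
\end{array}
\]
Let $\Lambda=\operatorname{diag}(1/\alpha_i)$. Let $U$ and $\Gamma$ be the $6\times3$ matrices whose columns are $\mathbf1-q(t)$ and the vectors of growth rates, for $t=0,1,2$. With $m=H\mathbf1$, so that $q^*=\mathbf1$, the prescribed cycle is a trajectory exactly when $HU=\Lambda\Gamma$.

The matrices $S_1=\Gamma^{\top}\Lambda U$ and $S_2=\Gamma^{\top}\Lambda\Gamma$ are circulant. The diagonal entry of $S_1$ is $s_0=\frac49+\frac{36}{10^4}$. Its other entries all equal $s_0-0.5814$, because
\[
\tfrac{81}{5000}\cdot\tfrac{95}{18}+\tfrac{19}{1000}\cdot\tfrac{261}{10}
=\tfrac{81}{5000}\cdot\tfrac{19}{6}+\tfrac{19}{1000}\cdot\tfrac{279}{10}=0.5814 .
\]
Thus $S_1$ is symmetric. The matrix $S_2$ has diagonal entry $\frac{131}{162}+0.01206$ and other entries $-\frac{11}{36}+0.00045$. On constant vectors the eigenvalues of $S_1$ and $S_2$ are $0.181\ldots$ and $0.210\ldots$. On vectors with zero sum they are $0.5814$ and $1.125\ldots$. Hence $S_1$ is positive definite and the eigenvalues of $S_1^{-1}S_2$ lie in $(0,2)$.

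Let $P_U$ be the orthogonal projection on the complement of the range of $U$, and put
\[
H=\Lambda\Gamma S_1^{-1}\Gamma^{\top}\Lambda+\eta P_U,\qquad\eta>0 .
\]
Then $H$ is symmetric and $HU=\Lambda\Gamma$. If $\omega^{\top}H\omega=0$, then $\omega=Uc$ with $S_1c=0$, so $\omega=0$. Thus $H$ is positive definite. At $\eta=0$ the nonzero eigenvalues of $\Lambda^{-1}H$ are those of $S_1^{-1}S_2$. So for small $\eta>0$ all eigenvalues of $\Lambda^{-1}H$ lie in $(0,2)$, and the Jacobian matrix $I-\Lambda^{-1}H$ at the equilibrium has spectral radius less than one. \hfill$\square$

\section{Conclusions}

We have found the exact region of global stability for oligopolies with linear marginal profits, symmetric cross effects, one boundedly rational player and any number of naive or adaptive players. Up to and including the flip value $\alpha^*$, the market converges to the Nash equilibrium unless the boundedly rational firm leaves it. No cycle or chaotic trajectory of positive outputs, stable or unstable, can exist in this range. Beyond $\alpha^*$ an admissible cycle of period two is always present.

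With several boundedly rational players the conclusion can fail. Our example uses a general matrix $H$, and it does not decide whether failure is possible for a homogeneous product. We have also not treated rivals who truncate negative replies at zero, or the chaotic regime observed in [6] at higher speeds.

\end{document}
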